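# Scheduling with Class Constraints on Related Machines: Approximation Schemes and Their Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Class Constrained Scheduling (CCS), the jobs are partitioned into classes and each machine may serve only a limited number of classes. On identical machines, the splittable, preemptive and non-preemptive cases all have a PTAS. We study machines with individual speeds and individual numbers of class slots, and show that the cases then separate.

For the splittable case we give a PTAS. The method also yields a PTAS for data placement on arbitrary disks, and one for cardinality constrained scheduling on related machines. For the other two cases we give quasi-polynomial approximation schemes. Nevertheless, unless FPT = W[1], the non-preemptive case has no polynomial-time algorithm with a constant ratio below 2, for any fixed number of slots. Under the same assumption, none of the three cases has an EPTAS.

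## 1 Introduction

Makespan minimization on parallel machines is a standard testing ground for approximation schemes. In Class Constrained Scheduling, the jobs come in classes and a machine can be prepared for only some of them. In a storage system, for instance, a class is a file, its jobs are the requests for that file, and a disk has room for a limited number of files. Such systems often mix disks that differ in both throughput and storage. This paper is about that setting.

Formally, there are $n$ jobs. Job $j$ has a processing time $p_j\in\mathbb N$ and belongs to one of $C$ non-empty classes. We write $P_u$ for the total processing time of class $u$. There are $m$ explicitly listed machines. Machine $i$ has a speed $s_i\in\mathbb N$ and $c_i\ge 1$ class slots. It needs time $x/s_i$ for $x$ units of work, and it may receive work from at most $c_i$ classes. We assume $c_i\le C$ for all $i$, and $C\le\sum_i c_i$, since otherwise no schedule exists. The goal is to minimize the makespan in one of three cases:

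- *Splittable case:* Jobs may be divided arbitrarily, and parts of one job may run simultaneously.
- *Preemptive case:* Jobs may be divided, but no job may run on two machines at once.
- *Non-preemptive case:* Each job is processed by a single machine.

Let $|I|$ be the encoding length of the instance. An approximation scheme computes a $(1+\varepsilon)$-approximation for each $\varepsilon>0$. It is a PTAS if its running time is polynomial for each fixed $\varepsilon$, and an EPTAS if its running time is $h(\varepsilon)|I|^{O(1)}$ for a computable function $h$. It is a QPTAS if its running time is $|I|^{\operatorname{polylog}|I|}$ for each fixed $\varepsilon$.

### Related Work and Our Results

Without class constraints, speeds do not change the approximability of the makespan. Hochbaum and Shmoys [6] gave a PTAS for related machines and Jansen [7] gave an EPTAS; see [8] for a recent faster one.

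With class constraints, Shachnai and Tamir [16] gave a PTAS for a constant number of classes. The closest work to ours is that of Jansen, Lassota and Maack [10]. They gave a PTAS for all three cases on identical machines with a common number of slots. They asked about EPTASs and about machine-dependent numbers of slots.

If each class has one job, the slots are cardinality constraints. For this problem, Chen et al. [2] gave an EPTAS for equal speeds, and Saha and Srinivasan [14] gave a 2-approximation that also covers unrelated machines. Online versions are studied in [4].

The maximization form of the splittable case is the data placement problem, also called class-constrained multiple knapsack [15]. Golubchik et al. [5] gave a PTAS for identical disks and for disks with a common ratio of load capacity to storage. We are not aware of a scheme for arbitrary disks, or for cardinality constraints on related machines.

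We obtain the following results, all for related machines.

- The splittable case has a PTAS for arbitrary speeds and slot numbers (Theorem 12).
- Data placement has a PTAS on arbitrary disks (Theorem 13).
- The non-preemptive case has a PTAS if the number of jobs per class is bounded by a constant. This includes cardinality constrained scheduling (Theorem 14).
- The general non-preemptive and preemptive cases have a QPTAS (Theorem 6).
- Unless FPT = W[1], the non-preemptive case has no polynomial-time approximation with a constant ratio below 2. This holds for every fixed common number of slots (Theorem 16).
- Unless FPT = W[1], none of the three cases has an EPTAS, even with three slots per machine and one job per class (Theorem 18).

Thus the splittable case has a PTAS but no EPTAS, and the non-preemptive case has a QPTAS but no PTAS. Because of the QPTAS, the factor-2 bound cannot be an NP-hardness result unless NP has quasi-polynomial algorithms. We do not use the Exponential Time Hypothesis, whose refutation was recently announced. The assumption FPT ≠ W[1] is not known to be affected by it [11].

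Schemes for related machines usually sweep through the sizes while remembering a window of constant width, as in [6]. Class slots defeat this approach, because machine $i$ couples sizes near $s_i$ with sizes near $s_i/c_i$. Our PTAS turns this coupling into a tool. Such a machine has many slots holding tiny pieces, and by enlarging a few of them it can repair rounding errors at every intermediate size. These sizes can therefore be handled by linear programming. The remaining sizes cut the problem into blocks with small interfaces. A repair never creates a slot, so the main work is to round without increasing the number of pieces.

### Structure of the Document

Section 2 introduces profiles, our description of schedules. Section 3 presents the quasi-polynomial schemes, and Section 4 the PTAS and its applications. Section 5 proves the lower bounds. Section 6 lists open questions.

## 2 Profiles

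Fix an accuracy $\delta\le 1/10$ with $1/\delta\in\mathbb N$. Let $P=\sum_uP_u$. In all three cases the optimum lies between $P/\sum_i s_i$ and $P/\min_i s_i$. We can therefore try polynomially many guesses $T$, spaced by factors of $1+\delta$. After multiplying the speeds by $T$, it suffices to solve the following task: if a schedule of makespan at most 1 exists, find one of makespan $1+O(\delta)$.

We cut each class into *pieces*, and let machine $i$ offer at most $c_i$ *cells*. Each piece must be put into its own cell, of at least the same size. All sizes are of the form $q_k=(1+\delta)^k$, and $k\in\mathbb Z$ is called the *level*.

A *profile* is a non-negative vector $x=(x_k)_{k\in\mathbb Z}$ with finite support. An integral profile describes a multiset of sizes. We write $e_k$ for the unit vectors and set
$$x_{\ge k}=\sum_{j\ge k}x_j,\qquad |x|=\sum_kx_k,\qquad \operatorname{vol}(x)=\sum_kx_kq_k .$$

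**Lemma 1.** *Pieces with integral profile $d$ fit into cells with integral profile $h$ if and only if $d_{\ge k}\le h_{\ge k}$ for all $k$.*

*Proof.* Necessity is clear. For sufficiency, put the $r$-th largest piece into the $r$-th largest cell. ∎

Define the integral profiles $\lfloor x\rfloor$ and $\lceil x\rceil$ by rounding every cumulative count $x_{\ge k}$ down or up, respectively. This is in the spirit of the rounding of Shmoys and Tardos [17].

**Lemma 2.** *If $x$ is supported on levels at most $j$, then the volumes of $\lfloor x\rfloor$ and $\lceil x\rceil$ differ from $\operatorname{vol}(x)$ by at most $q_j$.*

*Proof.* We have $\operatorname{vol}(x)=\sum_{k\le j}x_{\ge k}(q_k-q_{k-1})$, and the differences $q_k-q_{k-1}$ sum to $q_j$. ∎

The next lemma is a criterion of Gale–Ryser type.

**Lemma 3.** *Let $z$ be a profile supported on the levels $0,\dots,j$, and let $r_i,b_i\ge0$ be finitely many numbers. Suppose that*
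$$\sum_kz_k\min(q_k,\theta)\le\sum_i\min(r_i,\theta b_i)\qquad\text{for all }\theta\in\{q_0,\dots,q_j\}.$$
*Then $z=\sum_iz^i$ for profiles $z^i$ with $\operatorname{vol}(z^i)\le r_i$ and $|z^i|\le b_i$.*

*Proof.* Otherwise, Farkas' lemma gives $\alpha_i,\beta_i\ge0$ such that $\psi(t)=\min_i(\alpha_i+\beta_it)$ satisfies $\sum_kz_k\psi(q_k)>\sum_i(\alpha_ib_i+\beta_ir_i)$.

Let $\tilde\psi$ be the piecewise linear function that is 0 at 0, agrees with $\psi$ at $q_0,\dots,q_j$, and is constant afterwards. The function $\psi$ is non-negative, non-decreasing and concave. Hence $\tilde\psi\le\psi$ and $\tilde\psi(t)=\sum_\theta\mu_\theta\min(t,\theta)$ with coefficients $\mu_\theta\ge0$. The hypothesis now gives
$$\sum_kz_k\psi(q_k)\le\sum_i\sum_\theta\mu_\theta\min(r_i,\theta b_i)=\sum_{i:b_i>0}b_i\tilde\psi(r_i/b_i)\le\sum_i(\alpha_ib_i+\beta_ir_i),$$
a contradiction. ∎

## 3 Quasi-Polynomial Approximation Schemes

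We begin with the simpler algorithms, and treat the preemptive and non-preemptive cases together. The preemptive case uses a classical result.

**Theorem 4** ([12]). *Let $t_{ij}\ge0$ be numbers whose row and column sums are all at most $T$. Then one can compute in polynomial time a preemptive schedule of length at most $T$ in which job $j$ spends time $t_{ij}$ on machine $i$.*

**Options.** Let $\nu=n+m$ and $\eta=\delta/\nu^2$. A *duration* is a number $\eta(1+\delta)^e\le2$ with an integer $e\ge0$. In the preemptive case, pieces and cells are pairs $(q,\tau)$ of a size and a duration. In the non-preemptive case, we omit the durations and all conditions involving them.

An *option of machine $i$* is a multiset of at most $c_i$ cells with $\eta s_i/2\le q\le\tau s_i$ and total size at most $(1+4\delta)s_i$.

An *option of class $u$* is a multiset of at most $m$ pieces with $\eta P_u\le q\le2P_u$ that passes the following polynomial-time test.

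- *Non-preemptive case:* Regard the piece sizes as speeds. The PTAS of [6], run with accuracy $\delta$, schedules the jobs of $u$ with makespan at most $1+\delta$.
- *Preemptive case:* There are amounts $x_{j\pi}\ge0$ of each job $j$ of $u$ in each piece $\pi=(q_\pi,\tau_\pi)$ such that $\sum_\pi x_{j\pi}=p_j$, $\sum_jx_{j\pi}\le q_\pi$ and $\sum_\pi x_{j\pi}\tau_\pi/q_\pi\le1+4\delta$.

A choice of one option for every machine and every class is *covering* if, for each duration separately, the pieces fit into the cells.

**Lemma 5.** *If a schedule of makespan at most 1 exists, then a covering choice exists. Every covering choice yields a schedule of makespan $1+O(\delta)$.*

*Proof.* Given a schedule, let the work of a class on one machine form a piece. The largest piece of class $u$ has size at least $P_u/m$. Merge into it all pieces of $u$ smaller than $\eta P_u$. It grows by a factor of at most $1+\delta$. So every machine is now busy for time at most $1+\delta$, and the same holds for every job.

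Round each piece up to the next size $q=q_k$. If it lies on machine $i$, give it the least duration $\tau\ge q/s_i$. Then $\tau\le\eta+(1+\delta)q/s_i$. In the preemptive case, this gives
$$\sum_\pi x_{j\pi}\tau_\pi/q_\pi\le m\eta+(1+\delta)^2\le1+4\delta$$
for every job. In both cases, every class has obtained an option.

For each piece on machine $i$, create a cell with the same duration. Its size is the larger of $q$ and the largest $q_k\le\eta s_i$. These cells have total size at most $(1+\delta)^2s_i+c_i\eta s_i\le(1+4\delta)s_i$, so they form an option.

Conversely, given a covering choice, put the pieces into the cells. Every machine is busy for time $1+O(\delta)$ and respects its slots. In the preemptive case, a piece $(q,\tau)$ on machine $i$ satisfies $1/s_i\le\tau/q$. So each job needs time at most $1+4\delta$, and Theorem 4 applies. ∎

**Theorem 6.** *For fixed $\varepsilon$, a $(1+\varepsilon)$-approximation can be computed in time $|I|^{O(\log|I|)}$ in the non-preemptive case, and in time $|I|^{O(\log^2|I|)}$ in the preemptive case.*

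*Proof.* Let $a=s_i$ for a machine and $a=P_u$ for a class. Its options use only sizes in $[\eta a/2,2a]$, that is, $O(\log\nu)$ levels. We choose options by dynamic programming, in order of non-increasing $a$.

For each duration and each level $k$, consider the number of cells minus the number of pieces of level at least $k$ chosen so far. By Lemma 1, all these differences must be non-negative at the end. Those with $q_k>2a$ no longer change, so they can be checked and forgotten. Those with $q_k<\eta a/2$ are all equal.

Hence a state consists of $O(\log\nu)$ integers of absolute value at most $\nu^2$ per duration, and there are $O(\log\nu)$ durations. The number of options is bounded in the same way. ∎

## 4 PTAS for CCS

We describe the schedules by a linear program. We then find a solution that is integral on certain levels, and round it.

### 4.1 Splittable Case

**Preprocessing.** Only the volumes $P_u$ matter in this case. Let $g$ be the least integer with $(1+\delta)^g\ge1/\delta$. Scale all speeds and volumes by a common factor so that $\delta s_i\ge c_i$ and $P_u\ge q_g$. We define:

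- the level $\ell(u)$ of a class as the largest $\ell$ with $q_\ell\le P_u$;
- the level $\ell(i)$ of a machine as the least $\ell$ with $q_\ell\ge(1+2\delta)s_i$;
- the *foot* $f(i)$ of a machine as the largest $f$ with $c_iq_f\le\delta s_i$.

These definitions give
$$0\le f(i)\le\ell(i)-g\qquad\text{and}\qquad q_{\ell(i)}\le2c_iq_{f(i)}/\delta.\tag{1}$$
The highest level $L$ of a class or machine is polynomial in $|I|$. Let $N_\ell$ be the number of classes of level $\ell$.

Consider a class or machine of level $\ell$. One of its pieces or cells is *big* if its level lies in $(\ell-g,\ell]$, and *small* if its level is at most $\ell-g$. Big ones have size more than $\delta q_\ell$, and small ones have size at most $\delta q_\ell$.

A *pattern* of level $\ell$ is an integral profile $\pi$ on $(\ell-g,\ell]$ with volume at most $2q_\ell$. The empty pattern $0$ is allowed. Each level has at most $\Pi=(g+1)^{2/\delta}$ patterns. The *residual* of a pattern is $\rho_\ell(\pi)=\max(0,q_\ell-\operatorname{vol}(\pi))$.

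Machines with the same level $\ell$ and the same value of $\min(c_i,3/\delta^2)$ form a *group* $G$. A *configuration* of $G$ is a pattern $K$ with $\operatorname{vol}(K)\le q_\ell$ and $|K|\le c_i$. Since $|K|<1/\delta$, this condition does not depend on the choice of $i\in G$.

**Setting up the Program.** We use the following non-negative variables for the levels $g\le\ell\le L$.

- $x_{i,K}$ says whether $K$ is the profile of the big cells of machine $i$. We put $X_{G,K}=\sum_{i\in G}x_{i,K}$.
- $z^G$ is the profile of all small cells of a group $G$ of level $\ell$. It is supported on the levels from $\min_{i\in G}f(i)$ to $\ell-g$.
- $v_{\ell,\pi}$ counts the classes of level $\ell$ whose big pieces form $\pi$.
- $y_\ell$ counts the small pieces of size $q_{\ell-g}$. These may belong to any classes of level at least $\ell$.

The cells and pieces described by the variables of level $\ell$ have the profiles
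$$A^\ell=\sum_{G\text{ of level }\ell}\Big(z^G+\sum_KX_{G,K}K\Big),\qquad D^\ell=y_\ell e_{\ell-g}+\sum_\pi v_{\ell,\pi}\pi .$$
Let $A=\sum_\ell A^\ell$ and $D=\sum_\ell D^\ell$. The constraints are as follows. Constraint (3) is imposed for every group $G$, of level $\ell$ say, and every $\theta\in\{q_0,\dots,q_{\ell-g}\}$.
$$\sum_Kx_{i,K}=1\quad\forall i,\qquad\sum_\pi v_{\ell,\pi}=N_\ell\quad\forall\ell\tag{2}$$
$$\sum_kz^G_k\min(q_k,\theta)\le\sum_{i\in G}\sum_Kx_{i,K}\min\big(q_\ell-\operatorname{vol}(K),\,\theta(c_i-|K|)\big)\tag{3}$$
$$F_\ell:=\sum_{j\le\ell}\Big(y_jq_{j-g}-\sum_\pi v_{j,\pi}\rho_j(\pi)\Big)\ge0\quad\forall\ell\tag{4}$$
$$A_{\ge k}\ge D_{\ge k}\quad\forall k\tag{5}$$
Constraint (3) makes the small cells fit next to the big ones. Constraint (4) provides enough small pieces for the residuals, and (5) is the condition of Lemma 1. Let $S=\sum_ic_i$. Constraint (3) for $\theta=q_0$ and constraint (5) imply $|D|\le|A|\le S$.

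**Lemma 7.** *If a schedule of makespan at most 1 exists, then the program has an integral solution.*

*Proof.* Let the work of a class on one machine form a piece. Shrink the pieces of class $u$ proportionally to total size $q_{\ell(u)}$. Then round each piece up to the next $q_k$ with $k\ge0$.

Big pieces grow by a factor of at most $1+\delta$, so the big pieces of a class form a pattern. Its small pieces cover the residual. This defines $v$ and $y$ and gives (4).

For a piece of level $k$ on machine $i$, create a cell of level $\max(k,f(i))$. This gives (5). The cells of machine $i$ have volume at most $(1+\delta)s_i+c_iq_{f(i)}\le q_{\ell(i)}$, so the big ones form a configuration $K$. There are at most $c_i-|K|$ small cells, with volume at most $q_{\ell(i)}-\operatorname{vol}(K)$. This gives (3). ∎

**Well-Structured Solutions.** Let $U=4\Pi/\delta^3$, and let $H$ be the least integer with $(1+\delta)^H\ge U/\delta^2$. Both depend only on $\delta$. Machine $i$ *spans* level $\ell$ if
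$$f(i)+3g\le\ell<\ell(i)-H .$$
A level is *loose* if some machine spans it, and *rigid* otherwise. A solution is *well-structured* if all $X_{G,K}$ and $v_{\ell,\pi}$ belonging to rigid levels are integral.

**Solving the Program.** There may be many rigid levels, but a dynamic program can treat them a few at a time.

**Lemma 8.** *If the program has an integral solution, then a well-structured solution can be found in polynomial time.*

*Proof.* Call $a\in\{-1,\dots,L\}$ a *cut* if level $a-H$ is rigid. Both $-1$ and $L$ are cuts. Put $W=H+3g$ and $B^\ell=A^\ell-D^\ell$. We use two observations.

First, let $a<b$ be consecutive cuts. Every level $\ell$ with $a<\ell<b-H$ is loose, because $\ell+H$ is not a cut. Thus $(a,b]$ contains at most $H+1$ rigid levels.

Second, if $a$ is a cut, then every machine with $\ell(i)>a$ has $f(i)>a-W$, since otherwise it would span $a-H$. Hence $B^\ell$ is supported on levels above $a-W$ for all $\ell>a$. So the function
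$$R_a(k)=\sum_{\ell>a}B^\ell_{\ge k}\qquad(k\le a)$$
is constant for $k\le a-W$.

A *state* of the cut $a$ is a function from $\{k\in\mathbb Z:k\le a\}$ to $\{-S,\dots,S\}$ that is constant for $k\le a-W$. There are at most $(2S+1)^{W+1}$ states. In an integral solution, $R_a$ is a state.

We process the cuts in increasing order. For each state we store at most one assignment of the variables of level at most $a$, together with its value $F_a$. For $a=-1$, every state stores the empty assignment with value 0.

Let $a<b$ be consecutive cuts. Let $R$ be a state of $a$ with a stored assignment, and let $R'$ be a state of $b$. Enumerate the integral values of all $X_{G,K}$ and $v_{\ell,\pi}$ on the rigid levels in $(a,b]$. There are constantly many such quantities, each at most $n+m$.

For each choice, solve a linear program in the variables of the levels in $(a,b]$. It maximizes $F_b$ subject to the enumerated values, to (2)–(4) with the stored value of $F_a$, and to
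$$R'(k)+\sum_{a<\ell\le b}B^\ell_{\ge k}\ \begin{cases}\ \ge0&\text{for }a<k\le b,\\ \ =R(k)&\text{for }k\le a.\end{cases}$$
Cumulative counts are constant for $k\le0$, so only polynomially many of these constraints are distinct. The program is bounded, since (3) bounds $z$ and the equations then bound $y$. For $R'$, store the extended assignment with the largest $F_b$ over all $R$ and all choices. Finally, output the assignment stored for the zero state of the cut $L$.

By downward induction, the states that led to the output are its functions $R_a$. Hence the output satisfies (5), and it is a well-structured solution.

Now fix an integral solution. By upward induction, each of its states $R_a$ stores a value at least as large as its $F_a$, because increasing $F_a$ only relaxes (4). So an output exists.

By LP duality, each new value has the form $\alpha F_a+\beta$, where $\alpha$ and $\beta$ have size polynomial in $|I|$. Encoding lengths therefore grow only additively from cut to cut, and the running time is polynomial. ∎

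**Constructing the Schedule.** Fix a well-structured solution. Let $t_k$ be the number of loose levels $\ell$ with $\ell-g<k\le\ell$. We round the machines and the classes separately, with an error proportional to $t_k$ at level $k$, and then repair this error. We write $\{a\}=a-\lfloor a\rfloor$.

**Lemma 9.** *We can compute integral profiles $h^i$ with $|h^i|\le c_i$ and $\operatorname{vol}(h^i)\le(1+2\delta)q_{\ell(i)}$ such that, for all $k$,*
$$\sum_ih^i_{\ge k}\ge A_{\ge k}-(3\Pi/\delta^3)\,t_k .$$

*Proof.* Consider a group $G$ of level $\ell$, and write $s=q_\ell$.

For every $K\ne0$, move a total mass of $\{X_{G,K}\}$ from the variables $x_{i,K}$ to the corresponding variables $x_{i,0}$. Also add $\{X_{G,K}\}|K|$ cells of level $\ell-g$ to $z^G$. Per unit of mass, the left side of (3) grows by $\theta|K|$. The right side grows by at least $\min(\operatorname{vol}(K),\theta|K|)=\theta|K|$. So (3) still holds, and all $X_{G,K}$ are now integral.

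This step does nothing on a rigid level. On a loose level it lowers $A_{\ge k}$ by at most $\Pi/\delta$ for $k\in(\ell-g,\ell]$, and leaves the other cumulative counts unchanged. Since a level has at most $3/\delta^2$ groups, the total loss is as claimed.

Next, assign a configuration $K_i$ to every $i\in G$, using each $K$ exactly $X_{G,K}$ times. Do this in sorted order, so that machines with more slots get configurations of smaller volume. Put $r_i=(1+\delta)s-\operatorname{vol}(K_i)$. We claim that the right side of (3) is at most
$$\sum_{i\in G}\min\big(r_i,\theta(c_i-|K_i|)\big).\tag{6}$$
This is clear if all $c_i$ in $G$ are equal. Otherwise they are all at least $3/\delta^2$, and we distinguish two cases.

If $\theta>\delta^2s$, then $\theta(c_i-|K_i|)\ge2s\ge r_i$. So (6) equals $\sum_ir_i$, and the claim follows.

If $\theta\le\delta^2s$, then $\theta|K|\le\delta s$ for all $K$. Put $a_K=(1+\delta)s-\operatorname{vol}(K)$. The right side of (3) is at most $\sum_{i,K}x_{i,K}(\min(a_K,\theta c_i)-\theta|K|)$. Moreover,
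$$\sum_{i,K}x_{i,K}\min(a_K,\theta c_i)\le\int_0^\infty\min\Big(\sum_{K:a_K>t}X_{G,K},\ |\{i\in G:\theta c_i>t\}|\Big)\,dt=\sum_i\min(r_i,\theta c_i),$$
where the equality holds because the assignment is sorted. Subtracting $\sum_i\theta|K_i|$ proves the claim.

By Lemma 3, we can write $z^G=\sum_iz^i$ with $\operatorname{vol}(z^i)\le r_i$ and $|z^i|\le c_i-|K_i|$. Such a decomposition is found by linear programming. Set $h^i=K_i+\lceil z^i\rceil$. Lemma 2 gives the volume bound. ∎

For the classes, the difficulty is the empty pattern. A fraction of a class may have no big piece at all, and giving it one would cost an additional slot. We therefore pool these fractions across levels.

**Lemma 10.** *We can compute integral profiles $d^u$ with $\operatorname{vol}(d^u)\ge(1-2\delta)q_{\ell(u)}$ such that, for all $k$,*
$$\sum_ud^u_{\ge k}<D_{\ge k}+1+(\Pi+1)\,t_k .$$

*Proof.* By (4), we can hand out the small pieces fractionally in order of increasing level. For each pair with $v_{\ell,\pi}>0$, this gives a profile $\sigma^{\ell,\pi}$ on levels at most $\ell-g$ with volume $\rho_\ell(\pi)$. Together these satisfy
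$$\sum_{\ell,\pi}v_{\ell,\pi}(\pi+\sigma^{\ell,\pi})\le D.\tag{7}$$

Give the profile $\pi+\lfloor\sigma^{\ell,\pi}\rfloor$ to $\lfloor v_{\ell,\pi}\rfloor$ classes of level $\ell$. By Lemma 2, its volume is at least $(1-\delta)q_\ell$. On level $\ell$, there remain $n_\ell=\sum_\pi\{v_{\ell,\pi}\}$ classes. This number is zero on rigid levels.

Let $\varphi_\ell=\{v_{\ell,0}\}$ and $\Phi_k=\sum_{\ell\ge k}\varphi_\ell$. Call $\ell$ *marked* if $\lfloor\Phi_\ell\rfloor>\lfloor\Phi_{\ell+1}\rfloor$. A marked level has $n_\ell\ge1$, so it is loose. Call one of its remaining classes *special*. Every remaining class of a level $\ell$ that is not special gets the single piece $e_\ell$.

Cut the masses $\varphi_L,\varphi_{L-1},\dots$ into consecutive portions of total mass 1. Exactly one portion is completed at each marked level $\ell$. If it contains mass $\alpha_j$ from level $j$, define $w^\ell=\sum_{j\ge\ell}\alpha_j\sigma^{j,0}$. Then
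$$\sum_{\ell\text{ marked}}w^\ell\le\sum_j\varphi_j\sigma^{j,0}.\tag{8}$$
The special class of level $\ell$ is served as follows.

- If $w^\ell_{\ge\ell-g+1}\ge1$, it gets $e_\ell$.
- Otherwise it gets $\lfloor w'\rfloor$, where $w'$ is the restriction of $w^\ell$ to the levels at most $\ell-g$.

We check the volume in the second case. Let $b_j=\sigma^{j,0}_{\ge\ell-g+1}$. The profile $\sigma^{j,0}$ has volume $q_j\ge q_\ell$, and its pieces have size at most $\delta q_j$. So its restriction has volume at least $\max(0,1-\delta b_j)\,q_j\ge(1-\delta b_j)q_\ell$. Since $\sum_j\alpha_jb_j<1$, we get $\operatorname{vol}(w')\ge(1-\delta)q_\ell$. Rounding down loses at most another $\delta q_\ell$.

It remains to count the pieces of level at least $k$. There are three contributions.

1. The classes served first contribute at most $\sum_{\ell,\pi}\lfloor v_{\ell,\pi}\rfloor(\pi+\sigma^{\ell,\pi})_{\ge k}$.

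2. The special class of level $\ell$ contributes at most $w^\ell_{\ge k}$, plus 1 if $k\in(\ell-g,\ell]$. By (8), the special classes contribute at most $\sum_j\varphi_j\sigma^{j,0}_{\ge k}+t_k$ in total.

3. The other remaining classes contribute
$$\sum_{\ell\ge k}n_\ell-\lfloor\Phi_k\rfloor=\{\Phi_k\}+\sum_{\ell\ge k}\sum_{\pi\ne0}\{v_{\ell,\pi}\}<1+\Pi t_k+\sum_\ell\sum_{\pi\ne0}\{v_{\ell,\pi}\}\pi_{\ge k}.$$
Here we used that $\pi_{\ge k}\ge1$ whenever $\pi\neq0$ and $k\le\ell-g$.

Adding the three bounds and applying (7) proves the lemma. ∎

The machines that span the loose levels now repair both errors.

**Lemma 11.** *The profiles of Lemma 9 can be changed so that $\sum_ih^i_{\ge k}$ grows by at least $Ut_k$ for every $k$, while $|h^i|\le c_i$ and $\operatorname{vol}(h^i)\le(1+3\delta)q_{\ell(i)}$.*

*Proof.* Assign each loose level to one machine that spans it. Fix a machine $i$, and pad it with cells of size zero until it has exactly $c_i$ cells. At least $c_i/2$ of its cells have size at most $4q_{\ell(i)}/c_i$. Call them *tiny*. By (1), their size is at most $8q_{f(i)}/\delta\le q_{f(i)+2g}$.

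For each level $\ell$ assigned to $i$, replace $U$ tiny cells by cells of level $\ell$. Since $\ell\ge f(i)+3g$, the replaced cells have size at most $q_{\ell-g}$. So the cumulative count grows by $U$ for every $k\in(\ell-g,\ell]$, and it decreases nowhere.

The new cells have total volume at most
$$U\sum_{\ell<\ell(i)-H}q_\ell\le Uq_{\ell(i)-H}/\delta\le\delta q_{\ell(i)}.$$
By (1), each of them has size at least $q_{f(i)}/\delta^3\ge q_{\ell(i)}/(2\delta^2c_i)$. Hence there are at most $2\delta^3c_i\le c_i/2$ new cells, and the tiny cells suffice. ∎

**Total running time and error.** Since $U\ge3\Pi/\delta^3+\Pi+1$, Lemmas 9–11 and constraint (5) give
$$\sum_ud^u_{\ge k}<\sum_ih^i_{\ge k}+1\qquad\text{for all }k.$$
Both sums are integers, so the pieces fit into the cells by Lemma 1.

Enlarging all pieces by the factor $(1+\delta)/(1-2\delta)$ makes room for the full volume of every class. Machine $i$ then serves at most $c_i$ classes and finishes by time
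$$(1+\delta)^2(1+2\delta)(1+3\delta)/(1-2\delta)=1+O(\delta).$$
For fixed $\delta$, all steps take polynomial time. Choosing $\delta=\Theta(\varepsilon)$ gives the following result.

**Theorem 12.** *The splittable case of CCS has a PTAS on related machines with machine-dependent numbers of class slots.*

### 4.2 Data Placement

In the data placement problem, object $u$ is requested by $P_u$ clients. Disk $i$ can store $c_i$ objects and serve $s_i$ clients. A client can be served only by a disk that stores its object, and the number of served clients is to be maximized. We combine Theorem 12 with the guessing technique of Chekuri and Khanna [1].

**Theorem 13.** *Data placement has a PTAS for arbitrary storage and load capacities.*

*Proof.* Once the objects are placed, the best assignment of clients is an integral maximum flow. So it suffices to find a good fractional assignment.

Guess a number $V$ with $V\le\mathrm{OPT}\le2V$, and consider the amounts in which an optimal solution serves the objects. Drop the amounts below $\varepsilon V/C$. Round the others down to values $a_j=(\varepsilon V/C)(1+\varepsilon)^j$. There are $J=O(\varepsilon^{-1}\log(C/\varepsilon))$ such values.

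Let $a_j$ occur $n_j$ times, and put $\Delta=\varepsilon V/J$. Guess the integers $b_j=\lfloor n_ja_j/\Delta\rfloor$. They sum to at most $2J/\varepsilon$, so there are only $2^{O(J/\varepsilon)}$ guesses, which is polynomial for fixed $\varepsilon$. Keep $\lceil b_j\Delta/a_j\rceil\le n_j$ copies of $a_j$. The kept amounts sum to $(1-O(\varepsilon))\mathrm{OPT}$.

Give the $r$-th largest amount to the object with the $r$-th largest demand. For the correct guess, no amount exceeds its demand, and the amounts form a splittable instance of makespan at most 1. Apply Theorem 12 and divide the resulting assignment by $1+\varepsilon$. Return the best placement over all guesses. ∎

### 4.3 Non-Preemptive Case with Bounded Classes

**Theorem 14.** *For every fixed $\kappa$, the non-preemptive case has a PTAS if each class has at most $\kappa$ jobs. In particular, cardinality constrained scheduling on related machines has a PTAS.*

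*Proof.* Choose $\delta<1/\kappa$. Call a non-empty pattern of level $\ell(u)$ *admissible* for class $u$ if the jobs of $u$ can be packed into its pieces after these are enlarged by the factor $(1+\delta)(1+\kappa^2\delta)$. This is tested by enumeration. The pattern $e_{\ell(u)}$ is always admissible.

Classes with the same level and the same admissible patterns form a *type*. Each level has at most $2^\Pi$ types. In the program, use one variable $v$ for each type and admissible pattern, and state (2) for each type. Remove $y$ and (4), and replace $\Pi$ by $2^\Pi\Pi$ in the error bounds and in $U$.

In the proof of Lemma 7, class $u$ now has at most $\kappa$ pieces. The largest has size at least $q_{\ell(u)}/\kappa$, so it is big. The small pieces together have at most $\kappa^2\delta$ times its size. Hence we can discard them, and the big pieces form an admissible pattern.

Lemmas 8, 9 and 11 carry over, with Lemma 8 now only testing feasibility. In Lemma 10, round each $v$ down and give each remaining class the piece $e_{\ell(u)}$. The count is the same as before, with all $\varphi_\ell=0$. Every class receives an admissible pattern, so the makespan is $1+O(\kappa^2\delta)$. ∎

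## 5 Lower Bounds

### 5.1 No Ratio Below 2 in the Non-Preemptive Case

We reduce from Grid Tiling. The input consists of integers $k\ge2$ and $N$, and non-empty sets $S_{a,b}\subseteq[N]^2$ for $a,b\in[k]$. The task is to choose pairs $(x_{a,b},y_{a,b})\in S_{a,b}$ such that $x_{a,b}$ depends only on $b$ and $y_{a,b}$ depends only on $a$. This problem is W[1]-hard with parameter $k$ [13, 3].

**From Tiles to Vectors.** We use $3k^2$ coordinates, named $O_{a,b}$, $X_{a,b}$ and $Y_{a,b}$, with indices taken modulo $k$. For each $(x,y)\in S_{a,b}$, create a vector with the following five non-zero entries:

| coordinate | $O_{a,b}$ | $X_{a,b}$ | $X_{a-1,b}$ | $Y_{a,b}$ | $Y_{a,b-1}$ |
|---|---|---|---|---|---|
| entry | $1$ | $x$ | $N+1-x$ | $y$ | $N+1-y$ |

Let the target vector $t$ be 1 on the coordinates $O_{a,b}$ and $N+1$ on all others. A tiling exists if and only if some $k^2$ of the vectors sum to $t$. Every vector has entry sum $2N+3$, and $t$ has entry sum $B=k^2(2N+3)$.

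Fix the common number of slots $c\ge1$. By duplicating vectors, we may assume that their number $M$ makes $M-k^2$ divisible by $c$.

Each coordinate shares a vector with at most eight others. So we can color the coordinates with $0,\dots,8$ such that the support of every vector has five different colors. Number the coordinates $d=1,\dots,3k^2$ in order of non-decreasing color $\chi(d)$.

**The Instance.** Let $R\ge4c$ be a constant integer, and put
$$\Lambda=8B,\qquad p_d=R^{2(3k^2-d)+1},\qquad\mu_d=R^{4d}\Lambda^{\chi(d)}.$$

- Each vector $v$ becomes a class. For every $d$, it has $v_d\mu_d$ *regular* jobs of type $d$, each of size $p_d$.
- For every $d$, there are $(c-1)t_d\mu_d$ *blockers* of type $d$. Each is a class consisting of a single job of size $p_d/R$.
- For every $d$, there are $t_d\mu_d$ *slow* machines of type $d$, with speed $p_d(1+(c-1)/R)$.
- There are $(M-k^2)/c$ *fast* machines, whose speed is the total size of all jobs.

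The instance has size $2^{O(k^2)}N^{O(1)}$.

**Lemma 15.** *If a tiling exists, there is a schedule of makespan at most 1. If there is a schedule of makespan less than $2R/(R+c-1)$, a tiling exists.*

*Proof.* Suppose that $k^2$ vectors sum to $t$. Give every slow machine one regular job of its type from the corresponding classes, and $c-1$ blockers of its type. Put the other vector classes on the fast machines, $c$ on each. The makespan is at most 1.

Now suppose the makespan is less than $2R/(R+c-1)$. Then a slow machine of type $d$ receives less than $2p_d$ units of work. So it has no job of a type below $d$, and at most one regular job of type $d$.

Delete every vector class that occurs on a fast machine. The fast machines have $M-k^2$ slots in total. Hence $k^2+a$ vector classes remain, for some $a\ge0$, and at most $a$ blockers lie on fast machines.

Give a regular job of type $d$ the weight $1/\mu_d$, and a blocker of type $d$ the weight $1/(2\mu_d)$. Each vector class then weighs $2N+3$, and all blockers together weigh $(c-1)B/2$. The weight on the slow machines is therefore at least
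$$(k^2+a)(2N+3)+\frac{(c-1)B}{2}-\frac a2\ \ge\ \frac{(c+1)B}{2}+a.\tag{9}$$

Next we bound this weight from above. Let $\omega_d=1/(\mu_dp_d)$ be the weight per unit of size of a regular job of type $d$. It is proportional to $R^{-2d}\Lambda^{-\chi(d)}$. Call a machine of type $d$ *proper* if it has one regular job and $c-1$ blockers of type $d$.

On a proper machine, these jobs occupy all slots. Any further job belongs to the class of the regular job and has a later type, and hence a larger color. These further jobs have total size less than $p_d$ and weight at most $\omega_d/\Lambda$ per unit. So the machine carries weight at most $\big(\frac{c+1}2+\frac1\Lambda\big)/\mu_d$.

On a machine that is not proper, the jobs of type $d$ weigh at most $c/(2\mu_d)$. Jobs of later types, including blockers, have weight at most $\omega_d/(2R)$ per unit. Together they weigh at most $1/(R\mu_d)\le1/(4\mu_d)$. So the machine carries weight at most $\big(\frac{c+1}2-\frac14\big)/\mu_d$.

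The values $1/\mu_d$ of all slow machines sum to $B$. Let $\beta$ be their sum over the machines that are not proper. The weight on the slow machines is then at most
$$\frac{(c+1)B}{2}+\frac18-\frac\beta4 .$$
Comparing with (9) gives $a=0$ and $\beta\le1/2$.

Consequently, at least $(t_d-\frac12)\mu_d$ machines of type $d$ are proper. The sum $v^*$ of the $k^2$ remaining vectors therefore satisfies $v^*_d\ge t_d-\frac12$. By integrality, $v^*\ge t$. Both vectors have entry sum $B$, so $v^*=t$. ∎

Given $\rho<2$, choose $R$ such that $2R/(R+c-1)>\rho$. A polynomial-time $\rho$-approximation then decides Grid Tiling in time $2^{O(k^2)}N^{O(1)}$. This proves:

**Theorem 16.** *Let $c\ge1$ and $\rho<2$ be fixed. Unless FPT = W[1], the non-preemptive case of CCS on related machines with $c$ slots each has no polynomial-time $\rho$-approximation.*

### 5.2 No EPTAS

We reduce from Unary Bin Packing. The question is whether items with sizes $a_1,\dots,a_N$ fit into $k$ bins of capacity $B$, where all numbers are given in unary. This problem is W[1]-hard with parameter $k$ [9].

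**A Banded System.** Create steps $t=1,\dots,\sum_ja_j$, and let item $j$ own $a_j$ consecutive steps. For each step $t$ and each bin $r$, use variables $x_{t,r},u_{t,r}\in\{0,\dots,B\}$. With $x_{0,r}=0$, impose
$$\sum_ru_{t,r}\ge1,\qquad x_{t,r}\ge x_{t-1,r}+u_{t,r},\qquad u_{t,r}\ge u_{t-1,r},$$
the last one only if steps $t-1$ and $t$ belong to the same item.

This system is solvable exactly if the items fit. Given a packing, let $u_{t,r}$ indicate the bin of the item that owns step $t$, and let $x_{t,r}=\sum_{t'\le t}u_{t',r}$. Given a solution, put each item into a bin $r$ with $u_{t,r}\ge1$ at its first step.

Each variable $\xi$ has two *literals*, $\xi$ and $\bar\xi=B-\xi$. Every constraint can be written as "a sum of literals is at least $b$", and then each literal occurs in at most two constraints. Add trivial constraints "literal $\ge0$" until each occurs in exactly two.

Give the variables and constraints distinct consecutive indices, in order of their steps. For a literal $z$, let $J(z)=\{j_0,j_1,j_2\}$ consist of the index $j_0$ of its variable and the indices of its two constraints. Then $|j_1-j_0|$ and $|j_2-j_0|$ are at most some integer $w=O(k)$, and we take $w\ge2$.

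**The Instance.** Put $\Delta_j=10^{j-2w+1}$ if $j$ is a variable, and $\Delta_j=10^{j-3w}$ if $j$ is a constraint. For each literal $z$, create $B$ machines with three slots and speed
$$s_z=\Delta_{j_0}+\sum_{j\in J(z)}10^j ,$$
as well as $B$ jobs of each index $j\in J(z)$. Every job is its own class.

A job of index $j$ is either *light*, with size $10^j$, or *heavy*, with size $10^j+\Delta_j$. Of the $2B$ jobs of a variable, $B$ are heavy. Of the jobs of a constraint with right-hand side $b$, exactly $b$ are heavy. After scaling by $10^{3w}$, all numbers are integers of polynomial length.

There are exactly as many classes as slots. So no job can use two machines, and the three cases coincide. With $\varepsilon=10^{-5w-1}$, every literal $z$ satisfies
$$\varepsilon s_z<\min(\Delta_{j_1},\Delta_{j_2})\qquad\text{and}\qquad\Delta_{j_1}+\Delta_{j_2}\le\Delta_{j_0}\le10^{\min J(z)-1}.\tag{10}$$

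**Lemma 17.** *If the system is solvable, there is a schedule of makespan at most 1. If there is a schedule of makespan at most $1+\varepsilon$, the system is solvable.*

*Proof.* Given a solution, give each machine of a literal $z$ one job of each index in $J(z)$, as follows. As many machines of $z$ as the value of $z$ get a light variable job. Call these machines *active*. Since the constraints hold, all heavy constraint jobs can go to active machines. By (10), the makespan is at most 1.

Now consider a schedule of makespan at most $1+\varepsilon$. We show by downward induction on $j$ that each machine of a literal $z$ has exactly one job of index $j$ if $j\in J(z)$, and none otherwise.

Assume this for all larger indices. A machine with $\min J(z)>j$ has no free slot. By (10), any other machine has room for at most
$$\sum_{j'\in J(z),\,j'\le j}10^{j'}+2\cdot10^{\min J(z)-1}$$
further units of work. This is less than $10^j$ if $j\notin J(z)$, and less than $2\cdot10^j$ if $j\in J(z)$. The number of jobs of index $j$ equals the number of machines with $j\in J(z)$, so the claim follows.

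Define the value of a literal as the number of its machines that have a light variable job. The values of $\xi$ and $\bar\xi$ sum to $B$. By (10), no machine has both a heavy variable job and a heavy constraint job. Hence all constraints are satisfied. ∎

The accuracy $\varepsilon$ depends only on $k$. An EPTAS would therefore give a fixed-parameter algorithm for Unary Bin Packing.

**Theorem 18.** *Unless FPT = W[1], none of the three cases of CCS on related machines has an EPTAS, even if every machine has three slots and every class has one job.*

## 6 Open Questions

Two gaps remain for the makespan objective. In the general non-preemptive case, we have not obtained any constant ratio in polynomial time, so we do not know whether the bound 2 of Theorem 16 is tight. In the preemptive case, we have a QPTAS and exclude an EPTAS, but the existence of a PTAS is open.

Furthermore, Theorem 18 relies on having to schedule every job. It does not exclude an EPTAS for data placement, where a small fraction of the clients may be dropped.
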